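\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\esc}{Esc}
\DeclareMathOperator{\all}{All}
\DeclareMathOperator{\opt}{Optimal}
\DeclareMathOperator{\augment}{Augment}
\DeclareMathOperator{\fixsnare}{FixSnare}
\DeclareMathOperator{\round}{Round}
\DeclareMathOperator{\learn}{LearnSnares}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}

\title{Non-oblivious Strategy Improvement:\\
Polynomial in the Number of Snares, Exponential in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

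\begin{abstract}
We study strategy improvement algorithms for mean-payoff games that remember
snares. Fearnley introduced these algorithms and showed that they solve
Friedmann's hard examples in polynomial time. We give a guarantee for every game.
With a new rule for recording snares, strategy improvement solves a game with $n$
vertices in $O(n(k+n))$ rounds, where $k$ is the number of different escape sets
of strongly connected snares. The running time is polynomial in $n$ and $k$,
whatever the weights. We then show that a polynomial dependence on $k$ is
unavoidable. We construct games on which the all-switches and the optimal
switching policies need $2^{\Omega(n)}$ iterations, even if they remember every
snare that they could have seen, and may use this memory in any order.
\end{abstract}

\section{Introduction}

This paper is about the value of memory in strategy improvement. The setting is a
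mean-payoff game, in which two players, Max and Min, push a token around a
weighted graph and compete over the long-run average of the weights. Strategy
improvement, which goes back to Howard~\cite{howard}, keeps a strategy for Max
and repeatedly switches some of its choices to edges that look more profitable.
A switching policy decides which of these edges are switched. We work with the
algorithm of Bj\"orklund and Vorobyov~\cite{bv}, which also solves parity games
through the usual reduction.

The two best known policies are the all-switches policy, which switches every
vertex that can be switched, and Schewe's optimal policy~\cite{schewe}, which
finds the best strategy that one iteration can reach. Friedmann showed that both
take exponential time~\cite{fri11}. For the greedy form of strategy improvement,
an upper bound of $O(n2^n)$ iterations was recently given by Dorfman, Kaplan, and
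Zwick~\cite{dkz}.

Fearnley~\cite{fearnley} traced the bad behaviour to structures that he called
snares. A snare is a subgame that Max wins, and which Min must therefore leave.
On Friedmann's examples, the same few snares are found and forgotten
exponentially often. Fearnley's non-oblivious algorithms record them, and his main
result is that the augmented policies $\augment(\all)$ and $\augment(\opt)$ solve
these examples in polynomial time. He announced an algorithm for parity games that
is polynomial in the number of vertices and the number of snares. He asked whether
such an algorithm exists for mean-payoff games, and whether the augmented policies
have exponential time examples.

Friedmann later gave a superpolynomial lower bound for Fearnley's algorithm on
parity games~\cite{fri13}. Van Dijk developed tangle learning for parity games,
which accumulates strongly connected snares and finds a new one in each
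iteration~\cite{vd18}, and he gave a family of quadratic size games on which it
takes exponentially many steps~\cite{vd19}. For mean-payoff games, related
structures have been used to accelerate a pseudo-polynomial
algorithm~\cite{bdm}. Very recently, a preprint of OpenAI gave a strongly
polynomial algorithm for mean-payoff games~\cite{openai}. The best explicit bound
that we have found is $O(m+n^{58.70})$ operations for $m$ edges, which Comin
derives from work of Hajiaghayi and Mittal~\cite{comin}. These algorithms search
over vectors of numbers, and they leave open what can be achieved by remembering
snares. We do not use them.

\paragraph{Our contributions.}
We first replace Fearnley's result about two families of games with a bound for
all mean-payoff games. Let $k$ be the number of different sets of edges through
which Min can escape from a strongly connected snare. We show that, whenever
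strategy improvement runs for $n+1$ rounds without terminating, its last
valuations point to a snare that it does not yet know. Recording that snare gives
an algorithm that needs $O(n(k+n))$ rounds, and whose running time is polynomial
in $n$ and $k$ (Theorem~\ref{upper}). This answers Fearnley's first question, with
a parameter that can be exponentially smaller than the number of snares. For
$k\le n^{27}$ the running time is below the general bound quoted above. The new
recording rule is needed: a simple transformation of Friedmann's examples keeps
$k$ linear, and prevents $\augment(\all)$ from recording anything
(Proposition~\ref{cover}).

One would like to go further, and remove $k$ from the bound by recording more
snares or by using them more cleverly. We prove that this is impossible. We allow
an algorithm to know every snare that can be formed from the chosen and the
profitable edges of any one of its past strategies. Whenever one of these snares
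can be applied, it may switch any profitable edges that it likes, and otherwise it
must make an all-switches or an optimal step. We construct games with $n$ vertices
on which every such algorithm makes $\Omega(2^{n/28})$ iterations
(Theorem~\ref{lower}). This applies to $\augment(\all)$, to $\augment(\opt)$, and
to our own algorithm. We know of no earlier bound for snare memorization that has
the form $2^{\Omega(n)}$, or that holds for all recording and scheduling rules.
Our examples are mean-payoff games, so they do not replace Friedmann's result for
parity games. Together, the two theorems show that the worst case for these
algorithms is $2^{\Theta(n)}$, and that the dependence on $k$ is polynomial and no
better.

\section{Preliminaries}

A mean-payoff game is a tuple $G=(V,V_\Max,V_\Min,E,w)$. Here $(V,E)$ is a finite
directed graph with no dead ends, the sets $V_\Max$ and $V_\Min$ say who owns each
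vertex, and $w:V\to\mathbb Z$ gives the weights. We put $n=|V|$ and $m=|E|$. An
edge belongs to the owner of its source. The weight of a path or a cycle is the
sum of the weights of its vertices.

The players build an infinite path $v_0,v_1,\dots$, where the owner of $v_i$
selects $v_{i+1}$. Max wins if $\liminf_{t\to\infty}\frac1t\sum_{i<t}w(v_i)>0$. A
(positional) strategy for a player selects one outgoing edge at each vertex of
that player. The \emph{0-mean partition} problem asks for the vertices from which
Max can force a win. The exact values of the game can be recovered from
polynomially many instances of it~\cite{bv}.

\section{Strategy Improvement}
\label{si}

Following Bj\"orklund and Vorobyov, we add a sink $s\notin V$ of weight $0$, and a
\emph{retreat} edge from each Max vertex to $s$. For a Max strategy $\sigma$, let
$G_\sigma$ be the graph that keeps the edges chosen by $\sigma$ and all Min edges.
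We call $\sigma$ \emph{admissible} if all cycles of $G_\sigma$ are positive. After
a standard preprocessing step, the strategy that retreats everywhere is
admissible~\cite{bv,fearnley}. All of our Max strategies will be admissible.

The \emph{valuation} $\val^\sigma(v)$ is the least weight of a path from $v$ to
$s$ in $G_\sigma$, or $\infty$ if there is no such path. So $\val^\sigma(s)=0$,
and
\begin{equation}\label{bellman}
\val^\sigma(v)=w(v)+
\begin{cases}
\val^\sigma(\sigma(v)) & \text{if } v\in V_\Max,\\
\min_{(v,u)\in E}\val^\sigma(u) & \text{if } v\in V_\Min.
\end{cases}
\end{equation}
An edge $(v,u)$ is \emph{tight} if $\val^\sigma(v)=w(v)+\val^\sigma(u)$, where
both sides may be $\infty$. The \emph{best response} $\br(\sigma)$ is a Min
strategy that uses only tight edges. A Max edge $(v,u)$ is \emph{profitable} if
$\val^\sigma(u)>\val^\sigma(\sigma(v))$. Let $F$ be a non-empty set of profitable
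edges with distinct sources. A \emph{step} replaces $\sigma$ with the strategy
$\sigma[F]$ that uses the edges of $F$ and otherwise agrees with $\sigma$. A
\emph{run} is a sequence of steps.

\begin{theorem}[\cite{bv}]\label{bvthm}
A step from an admissible strategy gives an admissible strategy. It lowers no
valuation, and it raises at least one. If an admissible strategy has no profitable
edges, then Max wins from exactly those vertices whose valuation is $\infty$.
\end{theorem}

The policy $\all$ switches each vertex that has a profitable edge to a successor
of largest valuation, and it breaks ties by a fixed order on the vertices. The
policy $\opt$ chooses $F$ so that $\val^{\sigma[F]}\ge\val^{\sigma[F']}$ at every
vertex, for every other choice $F'$~\cite{schewe}. We need only one property of
these policies.

\begin{definition}[Eager Step]
A step from $\sigma$ to $\sigma'$ is eager if every edge $(v,u)$ that is
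profitable in $\sigma$ either satisfies
$\val^\sigma(\sigma'(v))\ge\val^\sigma(u)$, or is not profitable in $\sigma'$.
\end{definition}

\begin{proposition}\label{eager}
The steps made by $\all$ and by $\opt$ are eager. Every eager step from $\sigma$
to $\sigma'$ satisfies
\begin{equation}\label{sweep}
\val^{\sigma'}(v)\ge w(v)+\val^\sigma(u)\qquad\text{for every Max edge }(v,u).
\end{equation}
\end{proposition}

\section{Snares}
\label{snares}

The following definitions are due to Fearnley~\cite{fearnley}.

\begin{definition}[Snare]
Let $W\subseteq V$ be non-empty, and let $\chi$ choose an edge into $W$ at each
Max vertex of $W$. Consider the graph on $W$ formed by the edges of $\chi$ and the
Min edges inside $W$. The pair $(W,\chi)$ is a snare if this graph has no dead
ends and all of its cycles are positive. The escape set $\esc(W)$ consists of the
Min edges that leave $W$. A strategy $\sigma$ is consistent with the snare if
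$\br(\sigma)$ uses an edge of $\esc(W)$.
\end{definition}

We say that a snare is \emph{strongly connected} if its graph is. These are the
mean-payoff versions of van Dijk's tangles~\cite{vd18}. We measure a game by two
numbers:
\begin{itemize}
\item $k$ is the number of different non-empty sets $\esc(W)$, where $(W,\chi)$
ranges over the strongly connected snares;
\item $d$ is the largest number of pairwise disjoint strongly connected snares
that have no escapes.
\end{itemize}
We have $d\le n$ and $k\le 2^n$, and $k+d$ is at most the number of snares.

Fearnley's procedure $\fixsnare$ switches profitable edges of $\chi$, one at a
time, for as long as the strategy is inconsistent with $(W,\chi)$. We will use the
following version of his argument that such edges exist, which allows for
infinite valuations.

\begin{proposition}\label{repair}
Let $(W,\chi)$ be a snare with $\esc(W)\neq\emptyset$. If no edge of $\esc(W)$ is
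tight in $\sigma$, then some edge of $\chi$ is profitable in $\sigma$.
\end{proposition}

\section{Recording The Snares That Cause Delays}
\label{uppersec}

In this section we give our algorithm. It works in rounds, and a round is shown as
Algorithm~\ref{roundalg}. It makes one eager step, and then passes through the
list $S$ of recorded snares. A snare is \emph{repaired}, in the manner of
$\fixsnare$, if none of its escapes has been tight so far during this pass. We do
not mind if a later repair undoes an earlier one.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE Apply an eager step to $\sigma$.
\STATE $T:=$ the set of Min edges that are tight in $\sigma$
\FOR{each $(W,\chi)\in S$}
\WHILE{$\esc(W)\cap T=\emptyset$}
\STATE Switch one edge of $\chi$ that is profitable in $\sigma$.
\STATE Add to $T$ every Min edge that is tight in $\sigma$.
\ENDWHILE
\ENDFOR
\RETURN $\sigma$
\end{algorithmic}
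\caption{$\round(\sigma,S)$}
\label{roundalg}
\end{algorithm}

To decide what to record, we borrow the reasoning of the Bellman--Ford algorithm.
Run $n+1$ rounds, and call a vertex \emph{late} at some moment if its valuation is
still below the one that it has at the end of these rounds. There must be a round
that leaves the set of late vertices unchanged. The eager step of that round shows
that Max's final strategy stays inside this set, and so the set is a snare. Had we
known this snare, its repair would have brought one of the late vertices up to
date. This leads to Algorithm~\ref{learnalg}. We call one execution of its outer
loop an \emph{epoch}, and we call a strongly connected component \emph{bottom} if
no edge leaves it.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE $S:=\emptyset$
\LOOP
\FOR{$t=0,1,\dots,n$}
\STATE If $\sigma$ has no profitable edge, then \textbf{return} $\sigma$.
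\STATE $x_t:=\val^\sigma$; \quad $\sigma:=\round(\sigma,S)$
\ENDFOR
\STATE $U_t:=\{v\in V: x_t(v)<\val^\sigma(v)\}$ for $t=0,1,\dots,n$
\STATE Choose $t<n$ with $U_t=U_{t+1}$.
\STATE $W:=$ a bottom strongly connected component of the subgraph of $G_\sigma$
induced by $U_t$
\STATE If $\esc(W)\ne\emptyset$, then add $(W,\sigma|_W)$ to $S$.
\ENDLOOP
\end{algorithmic}
\caption{$\learn(\sigma)$}
\label{learnalg}
\end{algorithm}

\begin{proposition}\label{newsnare}
In every complete epoch a suitable $t$ exists, and $(W,\sigma|_W)$ is a strongly
connected snare. The set $\esc(W)$ does not contain the escape set of any snare
that was recorded earlier.
\end{proposition}

\begin{theorem}\label{upper}
From any admissible strategy, Algorithm~\ref{learnalg} finds the 0-mean partition
in fewer than $(n+1)(k+d+1)$ rounds. A round consists of one eager step and at
most $m$ repairs, each of which switches at most $n$ edges. If the eager steps are
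made by $\all$, then the algorithm uses $O\bigl(nm(k+n)(k+n^2m)\bigr)$ elementary
operations, and its only arithmetic is addition and comparison.
\end{theorem}

The eager step is used only through~\eqref{sweep}. This inequality also holds
across any sequence of steps during which each Max edge is, at some moment, not
profitable. So the bound on rounds extends to other policies. For example, the
eager step can be replaced by one round-robin pass through the edges, or by an
expected $O(m\log m)$ switches of a uniformly random profitable edge.

\section{Comparison With Earlier Non-oblivious Algorithms}
\label{compare}

Suppose that a game has $c$ positive simple cycles, and that they are pairwise
disjoint. Then every strongly connected snare is one of these cycles, so
$k+d\le c$, and Theorem~\ref{upper} gives $O(n^2)$ rounds. This covers Friedmann's
examples~\cite{fri11}, whose positive cycles are the disjoint cycles that store
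the bits of a counter. The total number of snares in those games is exponential,
because any union of these cycles is a snare.

Fearnley's algorithms record a snare for each profitable \emph{back edge}. This is
a profitable edge $(v,u)$ for which the play of $\sigma$ against $\br(\sigma)$
leads from $u$ to $v$. In each iteration, $\augment(\alpha)$ either makes the step
of $\alpha$ or applies $\fixsnare$ to a recorded snare. This rule can be defeated
by closing each cycle at two vertices at once.

\begin{proposition}\label{cover}
Let $G$ have pairwise disjoint positive cycles $\Gamma_1,\dots,\Gamma_c$. Suppose
that every closed walk that visits no vertex more than twice is either negative or
uses only the edges of a single $\Gamma_i$. Then there is a game with $2n$
vertices and $k+d\le c$ such that, for every run of $\all$ on $G$ with finite
valuations, $\augment(\all)$ has a run of the same length on the new game.
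\end{proposition}

In Friedmann's games for the all-switches policy, every closed walk that does not
follow the cycle of one bit has an odd largest priority. The hypothesis therefore
holds when a priority $p$ is given the weight $(-B)^p$, for large enough $B$. His
lower bound, in its mean-payoff form~\cite{fri11,fearnley}, then shows that
$\augment(\all)$ is exponential on games that our algorithm solves in $O(n^2)$
rounds.

\section{An Exponential Lower Bound}
\label{lowersec}

We now show that no rule for recording and scheduling snares gives a polynomial
algorithm. We first make this claim precise, and then describe the examples.

\subsection{Passive Algorithms}

A Max edge $(v,u)$ is \emph{visible} in $\sigma$ if
$\val^\sigma(u)\ge\val^\sigma(\sigma(v))$. A snare $(W,\chi)$ is visible in
$\sigma$ if all edges of $\chi$ are.

\begin{definition}[Passive Run]
A run $\sigma_0,\sigma_1,\dots$ is passive if, for each $t$, either the step from
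$\sigma_t$ is eager, or $\sigma_t$ is inconsistent with a snare that is visible in
$\sigma_{t'}$ for some $t'\le t$.
\end{definition}

In the second case we place no restriction on the profitable edges that are
switched. The snare that Fearnley records for a back edge uses that edge together
with edges of the current strategy, so it is visible. Each switch made by
$\fixsnare$ starts from an inconsistent strategy. Hence the runs of
$\augment(\all)$ and $\augment(\opt)$ are passive, and so are those of
Algorithm~\ref{learnalg}.

\begin{theorem}\label{lower}
For every $\ell\ge2$ there is a mean-payoff game with $28\ell+5$ vertices,
out-degree at most two, and weights of $O(\ell)$ bits, together with an admissible
strategy $\sigma_0$, that has the following property. Before it reaches a strategy
that has no profitable edges or has an infinite valuation, every passive run from
$\sigma_0$ makes at least $3\cdot2^\ell$ steps from strategies that are consistent
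with every snare that has been visible so far.
\end{theorem}

None of these steps can be part of a call to $\fixsnare$, so each is a separate
iteration of the underlying policy. Since $k\le2^n$, there are at least $k^{1/28}$
of them. Theorem~\ref{upper} shows that $k$ is exponential on these games, so no
passive algorithm has a bound of the form $n^{O(1)}k^{o(1)}$.

\subsection{The Examples}

Put $H=10^{\ell+1}$, $K=100H$, and $c_i=2^{i-1}K$. The game consists of two
acyclic \emph{modules}, numbered $0$ and $1$, and one further Max vertex $o$,
which has weight $-1$ and a self-loop.

A module has two \emph{wires} $p_i$ and $q_i$ at each level $i=0,\dots,\ell$. Each
wire $u$ at a level $i\ge1$ has a \emph{chain} $u^1,\dots,u^5$. The \emph{shadow}
$\hat u$ of this wire is the vertex $u^1$, and a wire at level $0$ is its own
shadow. We call $p_\ell$ the \emph{input}, $q_\ell$ the \emph{ground}, and
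$\hat p_\ell$ the \emph{output}. The vertices of module number $b$ are listed
below, where $1\le i\le\ell$, $u\in\{p_i,q_i\}$, and $1\le h\le4$.

\begin{center}
\begin{tabular}{llll}
\hline
Vertex & Owner & Weight & Successors\\
\hline
$p_\ell$ & Min & $H$ & the output of the other module\\
$q_\ell$ & Min & $2^\ell K+bK+1$ & $o$\\
$p_{i-1}$ & Max & $0$ & $p_i,\ q_i$\\
$q_{i-1}$ & Min & $c_i$ & $p_i,\ q_i$\\
$a_i$ & Min & $2\cdot10^i-c_i$ & $\hat q_{i-1}$\\
$e_i$ & Min & $-10^i$ & $\hat p_{i-1}$\\
$u^h$ & Max & $-1$ & $a_i,\ u^{h+1}$\\
$u^5$ & Min & $10^i+4$ & $u,\ e_i$\\
\hline
\end{tabular}
\end{center}

In our runs $o$ will always retreat, and no other vertex will. Apart from the loop
at $o$, every cycle passes through each module from its output to its input. A
chain is \emph{closed} if $u^1,\dots,u^4$ all move \emph{forward}, from $u^h$ to
$u^{h+1}$, and it is \emph{open} if they all move to $a_i$.

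To study one module, we fix Max's strategy in it, give the ground its valuation
$2^\ell K+bK$, and give the input a valuation $\lambda+bK$. Then~\eqref{bellman}
determines a valuation $x(v)$ at every other vertex of the module. Each $x(v)$ is
a non-decreasing function of $\lambda$ with slope at most one. We say that a Max
edge is \emph{preferred} if its target has a strictly larger valuation than the
other successor in the table.

Suppose that each $p_{i-1}$ moves to a wire of largest valuation. The differences
$D_i=x(p_i)-x(q_i)$ then follow the familiar tent map: $D_\ell=\lambda-2^\ell K$
and $D_{i-1}=|D_i|-2^{i-1}K$. By induction, for $0\le\lambda\le2^{\ell+1}K$ and
$i\ge1$,
\begin{equation}\label{tent}
|D_i|\text{ is the distance from $\lambda$ to the nearest odd multiple of }2^iK.
\end{equation}
For $0\le N<2^\ell$, we define \emph{phase $N$} to be the interval
$2NK<\lambda<2(N+1)K$. Throughout a phase, each level $i\ge1$ has an \emph{upper}
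wire, whose valuation is the larger, and a \emph{lower} wire. Each level also has
a \emph{rising} wire $f_i$, whose valuation has slope one, and a \emph{resting}
wire $g_i$, whose valuation is constant. Explicitly, $f_\ell=p_\ell$, and
$f_{i-1}$ is $p_{i-1}$ if $f_i$ is upper and $q_{i-1}$ if $f_i$ is lower. The same
rule gives $g_{i-1}$ from $g_i$.

The strategy $\sigma^N$ sends each $p_{i-1}$ to the upper wire of phase $N$,
closes the chains of the upper wires, and opens the chains of the lower wires.
Under this strategy the shadows undo the tent map, so that the output stays close
to the input during phase $N$. At the end of the phase, the output stops rising.

The idea of the construction is as follows. The weight $H$ pushes valuations up
around the ring of two modules, until one module reaches the end of a phase and
blocks them. The phases of the modules are staggered, so they block in turn. A
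blocked module offers Max shortcuts through its chains, which would skip many
phases. The chains hide these shortcuts for three steps, in the manner of
Friedmann's deceleration lane~\cite{fri11}, and this gives the other module time
to remove its own shortcuts. As in~\cite{fri13,vd19}, memory fails because the
snare that is needed keeps changing. Here the snares all run through the same two
modules, which is why linear size suffices.

\subsection{Crossing A Phase Boundary}

Fix $N<2^\ell-1$ and put $\beta=2(N+1)K$. The \emph{critical level} $j$ is the one
for which $\beta$ is an odd multiple of $2^jK$. By~\eqref{tent}, at
$\lambda=\beta$ the wires of level $j$ are tied, and the wires of any other level
$i\ge1$ differ by at least $2K$. So the upper wires of phases $N$ and $N+1$ differ
only at level $j$, where $f_j$ changes from lower to upper. We take the names
$f_i$ and $g_i$ from phase $N$.

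The \emph{gates} are the chains of those wires $f_i$, with $i\ge j$, that are
lower in phase $N$. The chain of $f_j$ is the \emph{critical gate}. Let $A_N$
consist of the edges of $\sigma^N$, the edge $(p_{j-1},f_j)$, and all Max edges of
the table that start in a gate or in the chain of $g_j$. Note that $A_N$ contains
$\sigma^{N+1}$. Let $A_N^-$ be $A_N$ without the first forward edge
$(f_i^1,f_i^2)$ of each gate. A strategy is \emph{sealed} if it uses only edges of
$A_N^-$. In particular, $\sigma^N$ is sealed.

\begin{proposition}\label{module}
Suppose that Max uses only edges of $A_N$ in module $b$, and let
$J=[\beta,\beta+1.1K]$.
\begin{enumerate}
\item[(a)] Let $\lambda\in J$. At a Max vertex where $A_N$ has only one edge, that
edge is preferred. If also $\lambda>\beta$, then at every level the upper wire of
phase $N+1$ has the strictly larger valuation.
\item[(b)] If the strategy is sealed, then $x(\hat p_\ell)\le\beta+bK+H$ for every
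$\lambda$, including $\lambda=\infty$.
\item[(c)] If $\lambda\in J$, the edge $(p_{j-1},f_j)$ is chosen, and some gate is
closed, then $x(\hat p_\ell)\ge x(p_\ell)$.
\item[(d)] If $\lambda\in J$ and $\lambda\ge\beta+H$, then $(p_{j-1},f_j)$ is
preferred. If this edge is chosen, and $f_j^{h+1},\dots,f_j^4$ move forward, then
$(f_j^h,f_j^{h+1})$ is also preferred.
\item[(e)] If $\lambda\in J$, $\lambda\ge\beta+K$, the edge $(p_{j-1},f_j)$ is
chosen, and the critical gate is closed, then every edge of $\sigma^{N+1}$ is
preferred.
\end{enumerate}
\end{proposition}

The next proposition is the reason why old snares are useless. Once a module has
left phase $N$, Min's best response diverts the edges that Max used in that phase
to the ground.

\begin{proposition}\label{divert}
Let $M>N$. Let $\sigma$ have finite valuations and no retreats in a module, and
suppose that at every level of that module the upper wire of phase $M$ has the
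strictly larger valuation. Then no path from the output to the input, inside the
module, uses only edges of $A_N^-$ and of $\br(\sigma)$.
\end{proposition}

\subsection{The Stages Of A Run}

For $r\ge1$, let $X_r$ be module number $r\bmod2$, and put
$N_r=\lfloor r/2\rfloor$ and $z_r=(r+2)K$. An input valuation of $z_r$ marks the
end of phase $N_r$ in $X_r$, and the middle of phase $N_{r+1}$ in $X_{r+1}$. The
initial strategy $\sigma_0$ plays $\sigma^0$ in $X_1$, plays $\sigma^1$ in $X_2$,
and retreats at $o$.

\begin{definition}[Ready Strategy]
A strategy is ready for stage $r$ if
\begin{enumerate}
\item[(i)] in $X_r$ it is $\sigma^{N_r}$;
\item[(ii)] in $X_{r+1}$ it uses only edges of $A_{N_{r+1}-1}$, and, for the
critical level $j$ of that set, it chooses $(p_{j-1},f_j)$ and moves forward at
$f_j^3$ and $f_j^4$;
\item[(iii)] both inputs have valuation at least $z_r+H$.
\end{enumerate}
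\end{definition}

\begin{proposition}\label{start}
The strategy $\sigma_0$ is admissible and ready for stage $1$. In any run from
$\sigma_0$, the loop at $o$ and the retreat edges of the modules are never
visible.
\end{proposition}

Let $1\le r\le2^\ell$, and suppose that a run from $\sigma_0$ reaches a strategy
$\rho_0$ that is ready for stage $r$, and continues with $\rho_1,\rho_2,\dots$. We
define \emph{stage $r$} to consist of the strategies $\rho_t$ that come before the
first one that is not sealed in $X_r$, where sealing refers to $A^-_{N_r}$.

\begin{proposition}\label{stage}
Stage $r$ has the following properties.
\begin{enumerate}
\item[(a)] Each of its strategies has finite valuations and a profitable edge. At
every level, the upper wire of phase $N_r+1$ in $X_r$, and of phase $N_{r+1}$ in
$X_{r+1}$, has the strictly larger valuation.
\item[(b)] It contains $\rho_0,\dots,\rho_3$. For $t\le2$, the edges of $X_r$ that
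are visible in $\rho_t$ lie in $A^-_{N_r}$.
\item[(c)] Suppose that its first three steps are eager. Then, from $\rho_3$ to
the end of the stage, the visible edges of $X_{r+1}$ are those of
$\sigma^{N_{r+1}}$. The first strategy after the stage is ready for stage $r+1$.
\end{enumerate}
\end{proposition}

So each strategy of the run has one module in which its visible edges are sealed.
Proposition~\ref{divert} then shows that memory cannot be used during the first
three steps of a stage, and Theorem~\ref{lower} follows by induction on the
stages.

\section{Conclusions and Further Work}

We have shown that remembering snares makes strategy improvement polynomial in the
size of the game and the number of escape sets, on all mean-payoff games. We have
also shown that no passive use of snares removes the second parameter. Our hard
examples become acyclic when two vertices are deleted, so the difficulty does not
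come from a complicated arrangement of cycles. It comes from the fact that
strategy improvement sees only one of many snares at a time.

Several questions remain. Our weights rely on cancellation between $c_i$ and
$-c_i$, which parity games cannot express, and we do not know whether
Theorem~\ref{lower} holds for parity games of linear size. We also have not
determined the best exponent of $k$ in the number of rounds, which lies between
$1/28$ and $1$. Finally, the lower bound says nothing about algorithms that search
for snares among edges that are not visible. Since mean-payoff games can now be
solved in polynomial time, it is natural to ask whether a simple search of this
kind gives a polynomial of small degree.

\begin{thebibliography}{99}

\bibitem{bdm}
M.~Benerecetti, D.~Dell'Erba, and F.~Mogavero.
Solving mean-payoff games via quasi dominions.
\emph{Information and Computation}, 297:105151, 2024.

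\bibitem{bv}
H.~Bj\"orklund and S.~Vorobyov.
A combinatorial strongly subexponential strategy improvement algorithm for mean
payoff games.
\emph{Discrete Applied Mathematics}, 155(2):210--229, 2007.

\bibitem{comin}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem{vd18}
T.~van Dijk.
Attracting tangles to solve parity games.
In \emph{Computer Aided Verification}, 2018. arXiv:1804.01023.

\bibitem{vd19}
T.~van Dijk.
A parity game tale of two counters.
In \emph{GandALF}, 2019. arXiv:1807.10210.

\bibitem{dkz}
D.~Dorfman, H.~Kaplan, and U.~Zwick.
Improved bounds for strategy improvement algorithms for energy games.
In \emph{European Symposium on Algorithms}, pages 140:1--140:18, 2026.

\bibitem{fearnley}
J.~Fearnley.
Non-oblivious strategy improvement.
arXiv:1003.2976, 2010.

\bibitem{fri11}
O.~Friedmann.
An exponential lower bound for the latest deterministic strategy iteration
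algorithms.
\emph{Logical Methods in Computer Science}, 7(3), 2011.

\bibitem{fri13}
O.~Friedmann.
A superpolynomial lower bound for strategy iteration based on snare memorization.
\emph{Discrete Applied Mathematics}, 161:1317--1337, 2013.

\bibitem{howard}
R.~Howard.
\emph{Dynamic Programming and Markov Processes}.
Technology Press and Wiley, 1960.

\bibitem{openai}
OpenAI.
Strongly polynomial linear programming.
OpenAI Math Release preprint, November 2026.

\bibitem{schewe}
S.~Schewe.
An optimal strategy improvement algorithm for solving parity and payoff games.
In \emph{Computer Science Logic}, volume 5213 of \emph{LNCS}, pages 369--384,
2008.

\end{thebibliography}

\appendix

\section{Proofs for Sections~\ref{si} and~\ref{snares}}

\subsection{Proof of Proposition~\ref{eager}}

\begin{proof}
A step of $\all$ always satisfies the first alternative in the definition. Let
$\sigma'$ be produced by $\opt$, and suppose that $(v,u)$ is profitable in both
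$\sigma$ and $\sigma'$. Switching it in $\sigma'$ raises some valuation, by
Theorem~\ref{bvthm}. The resulting strategy is also one step away from $\sigma$,
which contradicts the choice of $\sigma'$.

Now consider an eager step and a Max edge $(v,u)$. We use throughout that
valuations do not decrease. If the edge is not profitable in $\sigma$, then
$\val^\sigma(v)\ge w(v)+\val^\sigma(u)$. If it is not profitable in $\sigma'$,
then $\val^{\sigma'}(v)\ge w(v)+\val^{\sigma'}(u)$. In the remaining case,
$\val^{\sigma'}(v)\ge w(v)+\val^\sigma(\sigma'(v))\ge w(v)+\val^\sigma(u)$. Each
of these gives~\eqref{sweep}.
\end{proof}

\subsection{Proof of Proposition~\ref{repair}}

\begin{proof}
The source of an escape has a finite valuation, since otherwise all of its edges
would be tight. Follow $\chi$ and $\br(\sigma)$ from this vertex. The play stays
in $W$, because $\br(\sigma)$ uses only tight edges. If no edge of $\chi$ is
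profitable, then every edge $(v,u)$ of the play satisfies
$\val^\sigma(v)\ge w(v)+\val^\sigma(u)$. All valuations on the play are then
finite, and summing around its cycle shows that the cycle has weight at most $0$.
This is impossible in a snare.
\end{proof}

\section{Proofs for Section~\ref{uppersec}}

We first check that a round is well defined. While the inner loop runs, no escape
of $W$ is tight, so Proposition~\ref{repair} provides a profitable edge of $\chi$.
Each switch makes $\sigma$ agree with $\chi$ at one more vertex, so the loop stops
after at most $|W|$ switches. At the end of a round, each recorded snare has an
escape that was tight at some moment of the round. Since valuations do not
decrease, a round that takes the valuations from $x$ to $x'$ satisfies:
\begin{enumerate}
\item[(R1)] $x'(v)\ge w(v)+x(u)$ for every Max edge $(v,u)$;
\item[(R2)] $x'(v)\ge w(v)+x(u)$ for some escape $(v,u)$ of each recorded snare.
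\end{enumerate}

\subsection{Proof of Proposition~\ref{newsnare}}

\begin{proof}
Let $\sigma$ be the strategy at the end of the epoch, and put $y=\val^\sigma$. We
have $V\supseteq U_0\supseteq\dots\supseteq U_n$, and $U_n\neq\emptyset$ because
the last round raises some valuation. So there is a $t<n$ with $U_t=U_{t+1}$. Call
this set $U$. Note that $x_t$ is finite on $U$, and that $x_t=y$ outside $U$,
including at the sink.

We claim that no edge $(v,u)$ of $G_\sigma$ with $v\in U$ and $u\notin U$
satisfies
\begin{equation}\label{uptodate}
x_{t+1}(v)\ge w(v)+x_t(u).
\end{equation}
Indeed, the right-hand side equals $w(v)+y(u)$, which is at least $y(v)$
by~\eqref{bellman}. So~\eqref{uptodate} would give $v\notin U_{t+1}=U$.

By (R1) and the claim, $\sigma$ sends each Max vertex of $U$ into $U$. Each Min
vertex $v\in U$ has an edge with $x_t(v)=w(v)+x_t(u)$. This edge
satisfies~\eqref{uptodate}, so $u\in U$. Hence the subgraph of $G_\sigma$ induced
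by $U$ has no dead ends. Its cycles are positive because $\sigma$ is admissible.
It follows that a bottom component $W$ gives a strongly connected snare, and that
$\esc(W)\subseteq\esc(U)$.

By (R2), each recorded snare has an escape that satisfies~\eqref{uptodate}. By the
claim, this edge is not in $\esc(U)$, and so it is not in $\esc(W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}

\begin{proof}
By Proposition~\ref{newsnare}, the recorded snares have different non-empty escape
sets, so at most $k$ epochs record a snare. In any other complete epoch, $W$ has
no escapes. Then no path of $G_\sigma$ leaves $W$, so the valuations on $W$ are
finite at the start of the epoch and infinite from its end onwards. The sets $W$
from these epochs are therefore disjoint, and there are at most $d$ of them. The
final, incomplete, epoch has at most $n$ rounds. This gives the bound on rounds,
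and Theorem~\ref{bvthm} gives correctness.

Each repair adds a new edge to $T$, so a round has at most $m$ repairs and at most
$nm$ single switches. After each switch, the Bellman--Ford algorithm computes the
valuations in $O(nm)$ operations. Testing the recorded snares against $T$ takes
$O(km)$ further operations, and the work at the end of an epoch is $O(n^2+m)$. So
the cost per round is $O(m(k+n^2m))$, and there are $O(n(k+n))$ rounds.
\end{proof}

\section{Proofs for Section~\ref{compare}}

\subsection{Proof of Proposition~\ref{cover}}

\begin{proof}
Mark one edge on each $\Gamma_i$. The new game has the vertex set
$V\times\{0,1\}$, with owners and weights taken from $G$. An unmarked edge $(v,u)$
gives edges from $(v,b)$ to $(u,b)$, and a marked edge gives edges from $(v,b)$ to
$(u,1-b)$, for $b=0,1$. A simple cycle of the new game projects to a closed walk
that visits each vertex at most twice. If it is positive, then it must go twice
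around some $\Gamma_i$. There are $c$ such cycles and they are disjoint, so
$k+d\le c$.

Lift a strategy of $G$ by playing it at both copies of each vertex. Paths to the
sink lift uniquely, so the lift is admissible and has the same valuations and
profitable edges. If we break ties in the order inherited from $G$, then $\all$
commutes with lifting.

Suppose that a lifted strategy has a profitable back edge. Together with a path of
tight edges, it forms a simple cycle, and this cycle is positive because the edge
is profitable. So the cycle goes twice around some $\Gamma_i$, and the path
contains the other copy of the back edge. But a lifted strategy chooses both
copies of an edge or neither, which is a contradiction. Hence no snare is ever
recorded, and $\augment(\all)$ makes the same steps as $\all$.
\end{proof}

\section{Proofs for Section~\ref{lowersec}}

We begin with some calculations inside one module, for a strategy with no
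retreats. Put $\mu_i=\min\{x(p_i),x(q_i)\}$, and call a wire $u$ \emph{healthy} if
$x(\hat u)\ge x(u)$. From the table, for a wire $u$ at level $i\ge1$,
\begin{align}
x(a_i)&=x(\hat q_{i-1})-c_i+2\cdot10^i,\qquad x(q_{i-1})=\mu_i+c_i,\label{eqa}\\
x(\hat u)&=\min\{x(u)+10^i,\ x(\hat p_{i-1})\}\quad\text{if the chain of $u$ is
closed},\label{eqclosed}\\
x(\hat u)&\ge x(a_i)-4\quad\text{otherwise}.\label{eqopen}
\end{align}

\begin{lemma}\label{basic}
Let $u$ be a wire at level $i\ge1$. Part (i) allows $\lambda=\infty$, and the
other parts assume that $\lambda$ is finite.
\begin{enumerate}
\item[(i)] We have $x(a_i)\le\mu_i+3\cdot10^i$ and
$x(\hat u)\le x(u)+3\cdot10^i$. In particular, $x(\hat p_\ell)\le x(p_\ell)+H$.
\item[(ii)] Suppose that $q_{i-1}$ is healthy and $x(u)=\mu_i$. Then all edges
from the chain of $u$ to $a_i$ are preferred, and if the chain is not closed then
$u$ is healthy.
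\item[(iii)] If the chain of $u$ is closed and $x(\hat u)\ge\mu_i+H$, then its
forward edges are preferred.
\item[(iv)] Suppose that, for $1\le h\le i$, the vertex $p_{h-1}$ moves to a wire
of largest valuation, and each wire of level $h$ with valuation above $\mu_h$ has
a closed chain. Then all wires at levels up to $i$ are healthy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Wires at level $0$ are their own shadows. By induction and~\eqref{eqa}, we get
$x(a_i)\le\mu_i+3\cdot10^{i-1}+2\cdot10^i$. Also $x(u^5)\le x(u)+10^i+4$, and
$x(\hat u)\le\max\{x(a_i),x(u^5)\}$.

(ii) By~\eqref{eqa}, $x(a_i)\ge x(u)+2\cdot10^i>x(u^5)$. Since the other chain
vertices have weight $-1$, all of $u^1,\dots,u^5$ have valuation below $x(a_i)$.
The second claim follows from~\eqref{eqopen}.

(iii) Each $u^{h+1}$ has valuation at least $x(\hat u)$, which exceeds $x(a_i)$
by~(i).

(iv) Use induction on the level. Let $u$ be a wire at level $h$. If its chain is
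closed, then $u$ is healthy by~\eqref{eqclosed}, because
$x(\hat p_{h-1})\ge x(p_{h-1})\ge x(u)$. Otherwise $x(u)=\mu_h$, and (ii) applies.
\end{proof}

Part (iv) shows that $x(\hat p_\ell)\ge x(p_\ell)$ under $\sigma^N$ whenever
$\lambda$ lies in the closure of phase $N$.

\subsection{Proof of Proposition~\ref{module}}

\begin{proof}
Let $\bar x(u)$ be the valuation of the wire $u$ at $\lambda=\beta$. It is the
same for all strategies within $A_N$, since the wires of level $j$ are tied. At
$\lambda=\beta$, Lemma~\ref{basic}(iv) applies at all levels. So, by monotonicity,
for $\lambda\in J$ and every wire $u$,
\[
\bar x(u)\le x(u)\le\bar x(u)+1.1K
\qquad\text{and}\qquad x(\hat u)\ge\bar x(u).
\]
This has three consequences for $\lambda\in J$.
\begin{enumerate}
\item[(1)] At each level $i\ge1$ other than $j$, the upper wire and its shadow
both exceed the lower wire by at least $0.9K$.
\item[(2)] For $i\ge j$ we have $x(g_i)=\bar x(g_i)$ and
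$x(f_i)=\bar x(f_i)+\lambda-\beta$. This follows from (1) by downward induction.
In particular $g_i$ is healthy, and $x(f_j)-x(g_j)=\lambda-\beta$.
\item[(3)] All wires below level $j$ are healthy, by (1) and
Lemma~\ref{basic}(iv).
\end{enumerate}

(a) The second claim follows from (1) and (2). For the first, let $i\neq j$.
By~(1) and Lemma~\ref{basic}(iii), the edges of $\sigma^N$ at $p_{i-1}$ and in the
chain of the upper wire are preferred. It remains to consider the chain of the
lower wire when this chain is not a gate. Then either $i<j$, or $i>j$ and
$q_{i-1}=g_{i-1}$. In both cases $q_{i-1}$ is healthy, so Lemma~\ref{basic}(ii)
applies.

(b) For every $\lambda$ we have $x(g_j)\le\bar x(g_j)$, because Min can follow the
resting wires from $g_j$ to the ground. We show by induction on $i\ge j$ that
$x(\hat f_i)\le\bar x(f_i)+3\cdot10^i$. For $i=j$, sealing and
Lemma~\ref{basic}(i) give $x(\hat f_j)\le x(a_j)\le x(g_j)+3\cdot10^j$, and
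$\bar x(g_j)=\bar x(f_j)$. Let $i>j$. If $f_i$ is upper, then its chain is closed,
so $x(\hat f_i)\le x(\hat f_{i-1})$, and $\bar x(f_{i-1})=\bar x(f_i)$. If $f_i$
is lower, then sealing gives
$x(\hat f_i)\le x(\hat f_{i-1})-c_i+2\cdot10^i$, and
$\bar x(f_{i-1})=\bar x(f_i)+c_i$. The bound follows in both cases, and the case
$i=\ell$ is the claim.

(c) If the gate of $f_i$ is closed, then $f_i$ is healthy by~\eqref{eqclosed}.
Indeed, $x(p_{i-1})\ge x(f_i)$, and $p_{i-1}$ is healthy, by (3) if $i=j$, and by
(2) if $i>j$, since then $p_{i-1}=g_{i-1}$. Now suppose that $h>j$ and that
$f_{h-1}$ is healthy. If $f_h$ is upper, then it is healthy by~\eqref{eqclosed}.
If it is lower, then it is healthy by the previous argument when its gate is
closed, and by Lemma~\ref{basic}(ii) when it is not. So health passes from a
closed gate up to $f_\ell=p_\ell$.

(d) By (2), $x(f_j)\ge x(g_j)+H$, which gives the first claim. If $(p_{j-1},f_j)$
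is chosen, then $x(\hat p_{j-1})\ge x(f_j)$ by (3), and so
$x(f_j^5)\ge x(f_j)+4$. Hence $x(f_j^{h+1})\ge x(f_j)\ge\mu_j+H>x(a_j)$, by
Lemma~\ref{basic}(i).

(e) At every level, the upper wire of phase $N+1$ exceeds the lower wire by at
least $0.9K$, it has a closed chain, and it is chosen by $p_{i-1}$. By
Lemma~\ref{basic}(iv) all wires are healthy, and parts (ii) and (iii) of that
lemma give the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{divert}}

\begin{proof}
Write $\tau=\br(\sigma)$ and $x=\val^\sigma$. We use two facts about $\tau$.
First, it moves from $q_{i-1}$ to the lower wire of phase $M$. Second, if $u$ is
the upper wire of phase $M$ at level $i$, then it moves from $u^5$ to $e_i$. This
is because Lemma~\ref{basic}(i) gives
$x(e_i)\le x(p_{i-1})+3\cdot10^{i-1}-10^i<x(u)$.

We also use one fact about phases. By downward induction, the values of $\lambda$
that give prescribed upper wires at all levels above $i$ form an interval, and on
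it the rising wire of level $i$ gains on the resting wire. So, at the highest
level where two phases have different upper wires, the rising wire is lower in the
earlier phase and upper in the later one.

Let $i$ be the highest level at which phases $N$ and $M$ differ. We have $i\ge j$,
since otherwise phase $N+1$, which lies between them, would agree with phase $N$
at level $j$. Consider a path from the output $\hat f_\ell$ that uses $A_N^-$ and
$\tau$. At each level $h>i$ it goes from $\hat f_h$ to $\hat f_{h-1}$. It does so
through the closed chain and $e_h$ if $f_h$ is upper, and through $a_h$ if $f_h$
is lower. At level $i$ the chain of $f_i$ is a gate, so the path goes through
$a_i$ to $\hat q_{i-1}$. From there it can return to a level $i$ or higher only
through $p_{i-1}$ or $q_{i-1}$.

Suppose that $i>j$. Then $A_N^-$ sends $p_{i-1}$ to the upper wire of phase $N$,
and $\tau$ sends $q_{i-1}$ to the lower wire of phase $M$. Both of these are
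$g_i$. Since the two phases agree above level $i$, the path then follows the
resting wires to the ground, and does not reach the input.

Suppose that $i=j$. Then phases $N+1$ and $M$ agree at level $j$ and above, and
$q_{j-1}$ is resting in both. Below level $j$, the set $A_N^-$ agrees with
$\sigma^{N+1}$. Let $i'<j$ be the highest level at which phases $N+1$ and $M$
differ, with $i'=0$ if they are equal, and let $g$ be their resting wire at that
level. As before, the path follows the shadows of the resting wires from
$\hat q_{j-1}$ down to $\hat g$. If $i'=0$, then it is at $g$. Otherwise $g$ is
upper in phase $N+1$ and lower in phase $M$. The path then either moves from $g^5$
to $g$, or enters the lower levels and returns through $p_{i'-1}$ or $q_{i'-1}$,
both of which move to $g$. From $g$ it follows the resting wires of phase $N+1$ to
the ground. These pass through $q_{j-1}$, so the extra edge at $p_{j-1}$ is not
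used.
\end{proof}

\subsection{Proof of Proposition~\ref{start}}

\begin{proof}
Put $y(s)=0$ and $y(o)=-1$, give both inputs the value $z_1=3K$, and extend $y$
through the modules by~\eqref{bellman} under $\sigma_0$. In each module, $\lambda$
lies in the closure of the phase whose strategy is played, so all wires are
healthy and both outputs are at least $3K$. Hence every edge $(v,u)$ of
$G_{\sigma_0}$ satisfies $y(v)\le w(v)+y(u)$, and the edges that leave the inputs
do so with slack at least $H$. Every cycle of $G_{\sigma_0}$ contains these edges,
so $\sigma_0$ is admissible. Summing along paths gives $\val^{\sigma_0}\ge y$, and
so both inputs have valuation at least $3K+H$. This is condition (iii), and
conditions (i) and (ii) hold by definition.

All wires and shadows have $y\ge3K$, and by~\eqref{eqa} so do the vertices $a_i$.
It follows that $y$ is positive throughout the modules. Valuations do not
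decrease, so no retreat edge of a module ever becomes visible. The valuation of
$o$ remains $-1$, so its loop is never visible either.
\end{proof}

\subsection{Proof of Proposition~\ref{stage}}

\begin{proof}
Write $X=X_r$, $Y=X_{r+1}$, $N=N_r$, $N'=N_{r+1}$, and $z=z_r$. We have
$1\le N'\le2^{\ell-1}\le2^\ell-2$ and $N\le N'$, so the sets $A_N$, $A_{N'-1}$,
and $A_{N'}$ are defined. Let $I_X,I_Y$ and $O_X,O_Y$ be the valuations of the
inputs and the outputs. Thus $I_X=H+O_Y$ and $I_Y=H+O_X$.

(a) Suppose that $\rho_t$ is sealed in $X$ and uses only $A_{N'-1}$ in $Y$.
Proposition~\ref{module}(b) gives $O_X\le z+H$, and then Lemma~\ref{basic}(i)
gives $O_Y\le I_Y+H$. Together with condition (iii) for $\rho_0$, we get
\[
z+H\le I_Y\le z+2H\qquad\text{and}\qquad z+H\le I_X\le z+4H.
\]
So all valuations are finite. Moreover, $X$ is between $H$ and $4H$ past the end
of phase $N$, and $Y$ is between $K+H$ and $K+2H$ past the end of phase $N'-1$.
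Proposition~\ref{module}(a) therefore applies to both modules. It gives the claim
about upper wires, and it shows that all visible edges lie in $A_N$ and
$A_{N'-1}$. So $\rho_{t+1}$ also uses only these edges, and by induction these
facts hold throughout the stage. The critical gate of $X$ is not closed, so
Proposition~\ref{module}(d) provides a profitable edge.

(b) In $\rho_0$ every gate of $X$ is open. If $u^h$ and $u^{h+1}$ both move to
$a_i$, then the valuation of $u^{h+1}$ is below that of $a_i$, and so
$(u^h,u^{h+1})$ is not visible. By induction, for $t\le3$ the first $4-t$ vertices
of each gate still move to $a_i$ in $\rho_t$. Both claims follow.

(c) We use two observations. No step abandons a chosen edge that is preferred. An
eager step switches to any edge that is preferred both before and after the step.

Apply Proposition~\ref{module}(d) to $X$. The first three steps ensure, in turn,
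that $(p_{j-1},f_j)$ is chosen, that $f_j^4$ moves forward, and that $f_j^3$ moves
forward. These choices are kept by all later steps of the stage, including the one
that ends it. In $Y$ the corresponding choices are already made in $\rho_0$, so
the first two steps close its critical gate. From $\rho_2$ onwards,
Proposition~\ref{module}(e) applies to $Y$. So $\rho_3$ plays $\sigma^{N'}$ in
$Y$, and no other edge of $Y$ is visible for the rest of the stage.

Consider the step that ends the stage. It leaves $Y$ unchanged, and it switches
the first forward edge $(f_i^1,f_i^2)$ of some gate of $X$. Before the step this
edge is profitable, so $f_i^2$ has a larger valuation than $a_i$. This is possible
only if $f_i^2$, $f_i^3$, and $f_i^4$ all move forward, and their edges to $a_i$
are then not profitable. So the gate is closed after the step.

The new strategy satisfies conditions (i) and (ii) for stage $r+1$, and it remains
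to check (iii). The strategy $\sigma^{N'}$ in $Y$ is sealed with respect to
$A^-_{N'}$, so Proposition~\ref{module}(b) gives $O_Y\le z+K+H$. Hence
$z+H\le I_X\le z+1.1K$, and Proposition~\ref{module}(c) gives $O_X\ge I_X$. Thus
$I_Y\ge I_X+H$. If $I_Y\le z+K$, then $Y$ would be in the closure of phase $N'$.
This would give $O_Y\ge I_Y$, and so $I_X\ge I_Y+H$, which is a contradiction.
Therefore $I_Y>z+K$. The output of $Y$ is at least $z+K$ when its input is $z+K$,
so monotonicity gives $O_Y\ge z+K$. We conclude that both inputs have valuation at
least $z+K+H=z_{r+1}+H$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

\begin{proof}
Each module has $14\ell+2$ vertices, and the claims about degrees and weights can
be read from the table. Consider a passive run from $\sigma_0$. We show, by
induction on $r\le2^\ell$, that the run consists of stages $1,2,\dots$, and that
each of the first three strategies of stage $r$ is consistent with every snare
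that has been visible so far. The first three steps of the stage are then eager,
so Proposition~\ref{stage}(c) takes the run to stage $r+1$.
Proposition~\ref{start} starts the induction.

Let $\rho$ be one of the first three strategies of stage $r$, and let $(W,\chi)$
be visible in a strategy $\rho'$ that is $\rho$ or comes before it. Say that
$\rho'$ belongs to stage $r'$. If it is one of the first three strategies of that
stage, then put $q=r'$. Otherwise $r'<r$, and we put $q=r'+1$. In both cases
$q\le r$, and the edges of $X_q$ that are visible in $\rho'$ lie in $A^-_{N_q}$.
This follows from Proposition~\ref{stage}(b) in the first case, and from
Proposition~\ref{stage}(c) and the induction hypothesis in the second.

Suppose that $\rho$ is inconsistent with $(W,\chi)$. Then the play of $\chi$
against $\br(\rho)$ stays in $W$, and so it contains a cycle. This cycle is not
the loop at $o$, by Proposition~\ref{start}. Hence it contains a path from the
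output to the input of $X_q$ that uses only $A^-_{N_q}$ and $\br(\rho)$.

By Proposition~\ref{stage}(a), the wires of $X_q$ are ordered in $\rho$ as in some
phase $M$. If $X_q=X_r$, then $M=N_r+1>N_q$. Otherwise $q\le r-1$, and
$M=N_{r+1}=N_{r-1}+1>N_q$. So the path contradicts Proposition~\ref{divert}.

This completes the induction. By Proposition~\ref{stage}(a), every strategy in the
first $2^\ell$ stages has finite valuations and a profitable edge. Each of these
stages contributes three steps of the required kind.
\end{proof}

\end{document}
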